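\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\lo}[1]{\mathsf{#1}}
\newcommand{\IK}{\lo{IK}}
\newcommand{\Log}{\lo{L}}
\newcommand{\JL}{\lo{JL}}
\newcommand{\JLi}{\lo{JL}^{\infty}}
\newcommand{\kax}[1]{\mathsf{k}_{#1}}
\newcommand{\jk}[1]{\mathsf{jk}_{#1}}
\newcommand{\jsum}{\mathsf{j}{+}}
\newcommand{\juni}{\mathsf{j}{\sqcup}}
\newcommand{\jt}[1]{\mathsf{jt}_{#1}}
\newcommand{\jf}[1]{\mathsf{j4}_{#1}}
\newcommand{\can}{\mathsf{can}}
\newcommand{\DIA}{\Diamond}
\newcommand{\just}[2]{#1{:}#2}
\newcommand{\R}{\mathrel{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Realisation for Intuitionistic Modal Logic\\ by Truncating Infinite Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Realisation by Truncating Infinite Sums}
\institute{}
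\maketitle

\begin{abstract}
A realisation theorem turns the theorems of a modal logic into theorems of a
justification logic by supplying a term for each modality.
Marin and Padhiar prove such a theorem for the intuitionistic modal logics
$\IK$, $\lo{IKt}$, $\lo{IK4}$ and $\lo{IS4}$ using nested sequents, and Marin,
Padhiar and Shillito give a semantic proof for $\IK$.
Both arguments produce several candidate realisations, which must then be merged.
We give a short proof for all four logics with a single candidate, fixed in advance:
every positive box receives the same infinite sum, and every positive diamond the
same infinite union.
A canonical model shows that this candidate is derivable, and truncating the sum and
the union yields a normal realisation.
The only fact needed about the modal logics is their soundness for birelational models.
\end{abstract}

\section{Introduction}

In justification logic, the modal assertion $\Box A$ gives way to assertions
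$\just{t}{A}$ in which a term $t$ records why $A$ holds.
The subject began with Artemov's Logic of Proofs and its
\emph{realisation theorem}~\cite{Art01}: the boxes in any theorem of $\lo{S4}$ can be
replaced by terms so that the result is still provable.
Artemov extracted the terms from a cut-free derivation, an approach later carried over
to nested sequents (see~\cite{GK12}).
Fitting~\cite{Fit05,Fit16} obtained them from a canonical model.
The book~\cite{AF19} covers both traditions.

Over an intuitionistic base, the case of the box alone is treated for instance by Marti
and Studer~\cite{MS16} and, with Fitting's method, by Pischke~\cite{Pis20}.
The diamond needs terms of its own. These are the \emph{satisfiers} of Kuznets, Marin
and Stra{\ss}burger~\cite{KMS21}.
With them, Marin and Padhiar~\cite{MP25} define counterparts of Fischer Servi's logic
$\IK$~\cite{FS84} and of its extensions $\lo{IKt}$, $\lo{IK4}$ and $\lo{IS4}$, and prove
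the realisation theorem which concerns us here.

Their proof starts from Stra{\ss}burger's cut-elimination theorem~\cite{Str13} and
realises each rule of a nested sequent calculus in an arbitrary context.
At branchings and contractions, different realisations of one formula are reconciled by a
version of Fitting's merging theorem~\cite{Fit09}.
The closest work to ours is the later semantic proof for $\IK$ by Marin, Padhiar and
Shillito~\cite{MPS26}, which has two stages.
A model construction gives a provable disjunction of \emph{pre-realisers}, formulas which
need not have the shape of the modal theorem~\cite[Theorem~5.8]{MPS26}.
A \emph{condensing} theorem then uses substitutions to merge them into a single
realisation~\cite[Theorem~5.14]{MPS26}.

We show that nothing has to be merged.
Enumerate the proof terms as $e_0,e_1,\dots$ and imagine realising every positive box by
\[
  e_0+(e_1+(e_2+\cdots)),
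\]
and every positive diamond by the analogous union of satisfiers.
Whichever term the canonical model asks for is already a summand, so the truth lemma can be
proved directly for this one formula.
To make sense of the infinite sum, we name each of its tails by a variable.
A derivation mentions finitely many tails, so it remains a derivation when the sum is cut
off far enough to the right.
This one substitution does the work of pre-realisers, condensing and merging, and no
sequent calculus is involved.

Several ingredients are inherited.
Proving realisation through a truth lemma split by polarity is Fitting's
idea~\cite{Fit05}.
The canonical frame is the usual one for $\IK$~\cite{FS84,Sim94}, and birelational models
were brought to satisfiers in~\cite{MPS26}.
Variables that stand in for terms to be supplied later go back to the provisional variables
of~\cite{Art01}, and the infinite sum behaves like the box in the axiom
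$\just{t}{F}\to\Box F$ of Artemov and Nogina~\cite{AN05}.
Our contribution is the use of the infinite sums and their truncation.

\section{Modal and Justification Logics}\label{sec:logics}

\subsection{Intuitionistic Modal Logic}

\emph{Modal formulas} $A,B,\dots$ are built from countably many atoms $p$ and from $\bot$
using $\wedge$, $\vee$, $\to$, $\Box$ and $\DIA$.
Implication associates to the right.
Fix a system of axiom schemes for intuitionistic propositional logic $\lo{IPL}$, with modus
ponens as its only rule.
The logic $\IK$ adds $\kax1$--$\kax5$ from Fig.~\ref{fig:modal} and the rule which infers
$\Box A$ from a theorem $A$.
Adding both $\lo t$ axioms gives $\lo{IKt}$, adding both $\lo 4$ axioms gives $\lo{IK4}$,
and adding all four gives $\lo{IS4}$.
Throughout, $\Log$ is one of these four logics.

\begin{figure}[t]
\fbox{\begin{minipage}{.95\textwidth}\centering
$\begin{array}{r@{\ :\ }l@{\qquad}r@{\ :\ }l}
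\kax1 & \Box(A\to B)\to\Box A\to\Box B & \lo t_\Box & \Box A\to A\\
\kax2 & \Box(A\to B)\to\DIA A\to\DIA B & \lo t_\DIA & A\to\DIA A\\
\kax3 & \DIA(A\vee B)\to(\DIA A\vee\DIA B) & \lo 4_\Box & \Box A\to\Box\Box A\\
\kax4 & (\DIA A\to\Box B)\to\Box(A\to B) & \lo 4_\DIA & \DIA\DIA A\to\DIA A\\
\kax5 & \DIA\bot\to\bot
\end{array}$
\end{minipage}}
\caption{Modal axioms}\label{fig:modal}
\end{figure}

\begin{definition}[Model]
An \emph{$\Log$-model} consists of a preordered set $(W,\le)$, an upward closed set
$V(p)\subseteq W$ for each atom $p$, and a relation $R$ on $W$ such that:
\begin{description}
\item[(FC)] if $w\le w'$ and $w\R v$, then $w'\R v'$ for some $v'\ge v$;
\item[(BC)] if $w\R v\le v'$, then $w'\R v'$ for some $w'\ge w$.
\end{description}
Moreover, $R$ is reflexive if $\Log$ has the $\lo t$ axioms, and transitive if $\Log$ has
the $\lo 4$ axioms.
Forcing is given by Kripke's intuitionistic clauses together with
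\begin{align*}
w\Vdash\Box A &\iff v\Vdash A\text{ whenever }w\le w'\R v,\\
w\Vdash\DIA A &\iff v\Vdash A\text{ for some $v$ with }w\R v.
\end{align*}
\end{definition}

\begin{theorem}[Soundness~\cite{FS84,PS86,Sim94}]\label{thm:sound}
If $\Log\vdash A$, then $A$ is forced at every world of every $\Log$-model.
\end{theorem}
\begin{proof}
Forcing persists along $\le$, by induction on formulas, with (FC) used for $\DIA$.
For $\kax4$, let $w\Vdash\DIA A\to\Box B$ and $w\le w'\R v\le v'\Vdash A$.
By (BC) there is $w''\ge w'$ with $w''\R v'$.
This world forces $\DIA A$, hence $\Box B$, and so $v'\Vdash B$.
For $\lo 4_\Box$, if $w\le w'\R v\le v'\R u$, then (BC) and transitivity give $w''\ge w$
with $w''\R u$.
The other axioms and the rules are immediate from the clauses.\qed
\end{proof}

\subsection{Justification Logic}

We use the logics of~\cite{MP25}.
\emph{Proof terms} $s,t$, \emph{satisfiers} $\mu,\nu$ and \emph{justification formulas}
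$F,G$ are given by
\begin{align*}
t &::= x_n\mid y_n\mid c\mid (t+t)\mid (t\cdot t)\mid (\mu\triangleright t)\mid {!}t\\
\mu &::= \alpha_n\mid\beta_n\mid(\mu\sqcup\mu)\mid (t\star\mu)\\
F &::= \bot\mid p\mid (F\wedge F)\mid (F\vee F)\mid (F\to F)\mid\just{t}{F}\mid\just{\mu}{F}
\end{align*}
Here $x_n,y_n$ are proof variables and $\alpha_n,\beta_n$ are satisfier variables for
$n\in\nat$, and $c$ ranges over countably many constants.
A \emph{term} is a proof term or a satisfier.
The variables $y_n$ and $\beta_n$ are \emph{reserved}, and we call a term \emph{ordinary} if
it contains no reserved variable.

\begin{figure}[t]
\fbox{\begin{minipage}{.95\textwidth}\centering
$\begin{array}{r@{\ :\ }l@{\qquad}r@{\ :\ }l}
\jk1 & \just{s}{(F\to G)}\to\just{t}{F}\to\just{(s\cdot t)}{G}
 & \jsum & \just{s}{F}\to\just{(s+t)}{F}\\
\jk2 & \just{s}{(F\to G)}\to\just{\mu}{F}\to\just{(s\star\mu)}{G}
 & \jsum & \just{t}{F}\to\just{(s+t)}{F}\\
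\jk3 & \just{\mu}{(F\vee G)}\to(\just{\mu}{F}\vee\just{\mu}{G})
 & \juni & \just{\mu}{F}\to\just{(\mu\sqcup\nu)}{F}\\
\jk4 & (\just{\mu}{F}\to\just{t}{G})\to\just{(\mu\triangleright t)}{(F\to G)}
 & \juni & \just{\nu}{F}\to\just{(\mu\sqcup\nu)}{F}\\
\jk5 & \just{\mu}{\bot}\to\bot\\[1.5ex]
\jt\Box & \just{t}{F}\to F & \jf\Box & \just{t}{F}\to\just{{!}t}{\just{t}{F}}\\
\jt\DIA & F\to\just{\mu}{F} & \jf\DIA & \just{\mu}{\just{\nu}{F}}\to\just{\nu}{F}
\end{array}$
\end{minipage}}
\caption{Justification axioms}\label{fig:just}
\end{figure}

The axioms of $\lo{JIK}$ are those of $\lo{IPL}$ together with $\jk1$--$\jk5$, $\jsum$ and
$\juni$ from Fig.~\ref{fig:just}.
The counterpart $\JL$ of $\Log$ also has $\jt\Box,\jt\DIA$ if $\Log$ has the $\lo t$ axioms,
and $\jf\Box,\jf\DIA$ if $\Log$ has the $\lo 4$ axioms.
Its rules are modus ponens and the premiss-free rule $\can$, which concludes
$\just{c_k}{\just{\cdots}{\just{c_1}{F}}}$ for any constants $c_1,\dots,c_k$ and any axiom
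instance $F$ of the logic, propositional ones included.

\subsection{From $\Log$ to $\JL$}

An occurrence of a subformula is \emph{negative} if it lies in the antecedents of an odd
number of implications, and \emph{positive} otherwise.
A modality has the polarity of the subformula it heads.

\begin{definition}[Realisation]
A \emph{realisation} of a modal formula $A$ is a justification formula obtained from $A$ by
replacing each occurrence of $\Box$ by a proof term and each occurrence of $\DIA$ by a
satisfier.
It is \emph{normal} if the negative occurrences are replaced by pairwise distinct variables.
\end{definition}

If $\JL$ proves a realisation of $A$, then $\Log\vdash A$, as one sees by turning the terms
in the derivation back into modalities.
The theorem to be proved is the converse.

\begin{theorem}[Marin and Padhiar~\cite{MP25}]\label{thm:main}
Let $\Log\in\{\IK,\lo{IKt},\lo{IK4},\lo{IS4}\}$.
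If $\Log\vdash A$, then $\JL$ proves a normal realisation of $A$.
\end{theorem}

\subsection{Infinite Sums}\label{sec:sums}

Enumerate the ordinary proof terms as $e_0,e_1,\dots$ and the ordinary satisfiers as
$\eps_0,\eps_1,\dots$.
We want to treat $y_n$ as if it were $e_n+y_{n+1}$, and $\beta_n$ as if it were
$\eps_n\sqcup\beta_{n+1}$.

\begin{definition}[Tail axioms]
The \emph{tail axioms of index $n$} are, for every justification formula $F$,
\[
\begin{array}{l@{\qquad\qquad}l}
\just{e_n}{F}\to\just{y_n}{F}, & \just{y_{n+1}}{F}\to\just{y_n}{F},\\[.5ex]
\just{\eps_n}{F}\to\just{\beta_n}{F}, & \just{\beta_{n+1}}{F}\to\just{\beta_n}{F}.
\end{array}
\]
The logic $\JLi$ is $\JL$ with the tail axioms of all indices added, and with $\can$
applying to these axioms too.
\end{definition}

For a set $X$ of justification formulas, $X\vdash F$ will mean that $F$ follows by modus
ponens from $X$ and the theorems of $\JLi$.
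In particular, $\vdash F$ means $\JLi\vdash F$.
The deduction theorem holds for $\vdash$ by the usual propositional argument.

\begin{lemma}[Absorption and internalisation]\label{lem:basic}
\begin{enumerate}
\item If $t$ and $\mu$ are ordinary, then $\vdash\just{t}{F}\to\just{y_0}{F}$ and
$\vdash\just{\mu}{F}\to\just{\beta_0}{F}$.
\item If $\vdash F$, then $\vdash\just{g}{F}$ for some proof term $g$ without variables.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $t=e_n$, the tail axioms lead from $\just{e_n}{F}$ to $\just{y_n}{F}$ and then down to
$\just{y_0}{F}$. The same applies to $\mu$.

2. This is Artemov's induction on derivations~\cite{Art01}.
If $F$ is an axiom or a conclusion of $\can$, then $\just{c}{F}$ is a conclusion of $\can$.
If $F$ comes from $G\to F$ and $G$, with terms $g_1$ and $g_2$, then $g_1\cdot g_2$ works by
$\jk1$.\qed
\end{proof}

Note that $g$ is ordinary even when $F$ contains reserved variables.
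This is why the sums need only range over ordinary terms, and never have to contain
themselves.

\section{Canonical Model}\label{sec:model}

We now run the usual canonical construction for $\IK$ inside $\JLi$, reading each modality
as ``for some ordinary term''.

\subsection{Prime Theories}

A \emph{theory} is a set of justification formulas closed under $\vdash$.
It is \emph{prime} if it omits $\bot$, and contains $F$ or $G$ whenever it contains
$F\vee G$.
Disjunctions below are finite, and the empty disjunction is $\bot$.

\begin{lemma}[Prime extension]\label{lem:prime}
If $X$ derives no disjunction of members of $Y$, then some prime theory includes $X$ and is
disjoint from $Y$.
In particular, if $X\nvdash F$, then some prime theory includes $X$ and omits $F$.
\end{lemma}
\begin{proof}
By Zorn's lemma, take $\Gamma\supseteq X$ maximal among the sets deriving no such
disjunction.
It is a theory, and it omits $\bot$ and all members of $Y$.
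If $F,G\notin\Gamma$, then $\Gamma,F\vdash D$ and $\Gamma,G\vdash D'$ for disjunctions $D,D'$
of members of $Y$.
Hence $\Gamma,F\vee G\vdash D\vee D'$, and so $F\vee G\notin\Gamma$.\qed
\end{proof}

For a prime theory $\Gamma$, put
\begin{align*}
\Gamma^\Box&=\{F\mid\just{t}{F}\in\Gamma\text{ for some ordinary proof term }t\},\\
\Gamma^\DIA&=\{F\mid\just{\mu}{F}\in\Gamma\text{ for some ordinary satisfier }\mu\}.
\end{align*}
The formula $F$ itself may contain reserved variables.

\begin{lemma}\label{lem:closure}
Let $\Gamma$ be a prime theory.
\begin{enumerate}
\item $\Gamma^\Box$ is a theory.
\item If $F\to G\in\Gamma^\Box$ and $F\in\Gamma^\DIA$, then $G\in\Gamma^\DIA$.
\item If a disjunction belongs to $\Gamma^\DIA$, then so does one of its disjuncts.
\end{enumerate}
\end{lemma}
\begin{proof}
Ordinary terms are closed under all the operations.
The set $\Gamma^\Box$ contains the theorems by Lemma~\ref{lem:basic}(2), and is closed under
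modus ponens by $\jk1$.
Item~2 is $\jk2$.
Item~3 follows from $\jk3$, $\jk5$ and primeness.\qed
\end{proof}

\subsection{Accessibility}

\begin{definition}[Canonical model]
The worlds of the \emph{canonical model} are the prime theories, ordered by inclusion, with
$V(p)=\{\Gamma\mid p\in\Gamma\}$ and
\[
\Gamma\R\Delta\iff\Gamma^\Box\subseteq\Delta\subseteq\Gamma^\DIA .
\]
\end{definition}

\begin{lemma}[Existence]\label{lem:exist}
Let $\Gamma$ be a prime theory.
\begin{enumerate}
\item For every theory $\Theta\subseteq\Gamma^\DIA$ there is a prime theory
$\Delta\supseteq\Theta$ with $\Gamma\R\Delta$.
\item For every prime theory $\Delta\supseteq\Gamma^\Box$ there is a prime theory
$\Gamma'\supseteq\Gamma$ with $\Gamma'\R\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. It suffices to apply Lemma~\ref{lem:prime} with $X=\Gamma^\Box\cup\Theta$ and $Y$ the
complement of $\Gamma^\DIA$.
To check its hypothesis, suppose that $X\vdash D$ for a disjunction $D$ of members of $Y$.
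Let $F\in\Theta$ be the conjunction of the members of $\Theta$ used (any theorem, if none is
used).
Then $F\to D\in\Gamma^\Box$ and $F\in\Gamma^\DIA$.
By Lemma~\ref{lem:closure}, $D$ and hence one of its disjuncts lies in $\Gamma^\DIA$, a
contradiction.

2. It suffices to apply Lemma~\ref{lem:prime} with
\[
X=\Gamma\cup\{\just{\alpha_0}{F}\mid F\in\Delta\},\qquad
Y=\{\just{t}{G}\mid t\text{ an ordinary proof term},\ G\notin\Delta\}.
\]
Suppose that $X\vdash\just{t_1}{G_1}\vee\dots\vee\just{t_n}{G_n}$ with all disjuncts in $Y$.
As $\Delta$ is prime, it omits $G=G_1\vee\dots\vee G_n$.
Lemma~\ref{lem:basic}(2) gives ordinary $g_i$ with $\vdash\just{g_i}{(G_i\to G)}$.
Let $t$ be the sum of the terms $g_i\cdot t_i$, or a constant if $n=0$.
Then $X\vdash\just{t}{G}$ by $\jk1$ and $\jsum$, so
\[
\Gamma\vdash\just{\alpha_0}{F_1}\to\dots\to\just{\alpha_0}{F_m}\to\just{t}{G}
\]
for some $F_1,\dots,F_m\in\Delta$.
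By $\jk4$, the final implication $\just{\alpha_0}{F_m}\to\just{t}{G}$ may be replaced by
$\just{(\alpha_0\triangleright t)}{(F_m\to G)}$.
After $m$ such steps we reach
\[
\Gamma\vdash
\just{(\alpha_0\triangleright(\cdots(\alpha_0\triangleright t)\cdots))}{(F_1\to\dots\to F_m\to G)}.
\]
This term is ordinary, so $F_1\to\dots\to F_m\to G$ lies in $\Gamma^\Box\subseteq\Delta$.
Hence $G\in\Delta$, a contradiction.\qed
\end{proof}

\begin{corollary}\label{cor:model}
The canonical model is an $\Log$-model.
\end{corollary}
\begin{proof}
If $\Gamma\subseteq\Gamma'$ and $\Gamma\R\Delta$, then $\Delta\subseteq(\Gamma')^\DIA$, so
Lemma~\ref{lem:exist}(1) gives (FC).
If $\Gamma\R\Delta\subseteq\Delta'$, then $\Gamma^\Box\subseteq\Delta'$, so
Lemma~\ref{lem:exist}(2) gives (BC).

When present, $\jt\Box$ and $\jt\DIA$ give $\Gamma^\Box\subseteq\Gamma\subseteq\Gamma^\DIA$,
which is reflexivity.
Suppose that $\jf\Box$ and $\jf\DIA$ are present and $\Gamma\R\Delta\R\Theta$.
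If $\just{t}{F}\in\Gamma$ with $t$ ordinary, then $\just{{!}t}{\just{t}{F}}\in\Gamma$, so
$\just{t}{F}\in\Delta$ and $F\in\Theta$.
If $F\in\Theta$, then $\just{\nu}{F}\in\Delta$ for an ordinary $\nu$, so
$\just{\mu}{\just{\nu}{F}}\in\Gamma$ for some $\mu$, and $\just{\nu}{F}\in\Gamma$.
Thus $\Gamma\R\Theta$.\qed
\end{proof}

\section{Realisation Theorem}\label{sec:real}

Fix a modal formula $A$.
Let $A^*$ be a realisation of $A$ in which
\begin{itemize}
\item the negative modalities are replaced by pairwise distinct ordinary variables;
\item every positive $\Box$ is replaced by $y_0$, and every positive $\DIA$ by $\beta_0$.
\end{itemize}
For a subformula occurrence $B$ in $A$, we write $B^*$ for the corresponding subformula of
$A^*$.
The plan is to show that $\Log\vdash A$ implies $\JLi\vdash A^*$, and then to remove the tail
axioms.

\begin{example}
For $A=\Box(\Box p\to q)\to\Box\Box p\to\Box q$ we may take
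\[
A^*=\just{x_0}{(\just{y_0}{p}\to q)}\to\just{x_1}{\just{x_2}{p}}\to\just{y_0}{q}.
\]
By absorption, $(\just{y_0}{p}\to q)\to\just{x_2}{p}\to q$ is a theorem of $\JLi$, so it is
justified by a term $g$ without variables.
By $\jk1$, the two hypotheses of $A^*$ yield $\just{((g\cdot x_0)\cdot x_1)}{q}$.
This term is ordinary, so a second absorption gives $\just{y_0}{q}$.
\end{example}

\subsection{Forcing}

\begin{lemma}[Truth Lemma]\label{lem:truth}
Let $B$ be a subformula occurrence in $A$, and $\Gamma$ a world of the canonical model.
\begin{enumerate}
\item If $B$ is negative and $B^*\in\Gamma$, then $\Gamma\Vdash B$.
\item If $B$ is positive and $\Gamma\Vdash B$, then $B^*\in\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both claims, for all $\Gamma$, by induction on $B$.
Atoms, $\bot$, $\wedge$ and $\vee$ are immediate because $\Gamma$ is a prime theory.

\smallskip\noindent\emph{Negative $C\to D$.}
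Let $C^*\to D^*\in\Gamma\subseteq\Gamma'$ and $\Gamma'\Vdash C$.
As $C$ is positive, $C^*\in\Gamma'$.
Hence $D^*\in\Gamma'$, and $\Gamma'\Vdash D$.

\smallskip\noindent\emph{Positive $C\to D$.}
If $C^*\to D^*\notin\Gamma$, Lemma~\ref{lem:prime} gives a world $\Gamma'\supseteq\Gamma$
containing $C^*$ and omitting $D^*$.
Then $\Gamma'\Vdash C$ and $\Gamma'\nVdash D$, so $\Gamma\nVdash C\to D$.

\smallskip\noindent\emph{Negative $\Box C$.}
If $B^*=\just{x_k}{C^*}\in\Gamma$ and $\Gamma\subseteq\Gamma'\R\Delta$, then
$C^*\in(\Gamma')^\Box\subseteq\Delta$, so $\Delta\Vdash C$.

\smallskip\noindent\emph{Positive $\Box C$.}
If $\just{y_0}{C^*}\notin\Gamma$, then $C^*\notin\Gamma^\Box$ by Lemma~\ref{lem:basic}(1).
Since $\Gamma^\Box$ is a theory, some world $\Delta\supseteq\Gamma^\Box$ omits $C^*$, and so
$\Delta\nVdash C$.
Lemma~\ref{lem:exist}(2) gives $\Gamma\subseteq\Gamma'\R\Delta$.
Hence $\Gamma\nVdash\Box C$.

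\smallskip\noindent\emph{Negative $\DIA C$.}
If $B^*=\just{\alpha_k}{C^*}\in\Gamma$, then $C^*\in\Gamma^\DIA$.
By Lemma~\ref{lem:closure}(1,2), the theory $\{G\mid C^*\vdash G\}$ is included in
$\Gamma^\DIA$.
Lemma~\ref{lem:exist}(1) gives a world $\Delta$ with $\Gamma\R\Delta$ and $C^*\in\Delta$, and
so $\Delta\Vdash C$.

\smallskip\noindent\emph{Positive $\DIA C$.}
If $\Gamma\R\Delta$ and $\Delta\Vdash C$, then $C^*\in\Delta\subseteq\Gamma^\DIA$.
Hence $\just{\beta_0}{C^*}\in\Gamma$ by Lemma~\ref{lem:basic}(1).\qed
\end{proof}

\subsection{Truncating}

For $N\in\nat$, let $\sigma_N$ be the simultaneous substitution given, for $n<N$, by
\begin{align*}
y_n\sigma_N&=e_n+(e_{n+1}+(\cdots+(e_{N-1}+y_N)\cdots)),\\
\beta_n\sigma_N&=\eps_n\sqcup(\eps_{n+1}\sqcup(\cdots\sqcup(\eps_{N-1}\sqcup\beta_N)\cdots)).
\end{align*}
It fixes all other variables, and hence all ordinary terms.

\begin{lemma}[Truncation]\label{lem:trunc}
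If $\JLi\vdash F$, then $\JL\vdash F\sigma_N$ for all sufficiently large~$N$.
\end{lemma}
\begin{proof}
Take a derivation of $F$.
Let $N$ exceed the index of every tail axiom it uses, whether on its own or within $\can$,
and apply $\sigma_N$ to every line.
An instance of an axiom scheme of $\JL$ becomes another instance of that scheme.
For $n<N$ we have the syntactic identities
\[
y_n\sigma_N=e_n+(y_{n+1}\sigma_N),\qquad
\beta_n\sigma_N=\eps_n\sqcup(\beta_{n+1}\sigma_N),
\]
so a tail axiom of index $n$ becomes an instance of $\jsum$ or $\juni$.
As every axiom used becomes an axiom of $\JL$, every application of $\can$ becomes an
application of $\can$ in $\JL$.
Modus ponens is preserved.\qed
\end{proof}

\subsection{Proving realisation}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $\Log\vdash A$.
If $\JLi\nvdash A^*$, then some prime theory $\Gamma$ omits $A^*$ by Lemma~\ref{lem:prime}.
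Then $\Gamma\nVdash A$ by Lemma~\ref{lem:truth}(2), contradicting Theorem~\ref{thm:sound} and
Corollary~\ref{cor:model}.
So $\JLi\vdash A^*$, and Lemma~\ref{lem:trunc} gives $\JL\vdash A^*\sigma_N$ for all large
$N$.
Since $\sigma_N$ fixes the variables chosen for the negative modalities, $A^*\sigma_N$ is a
normal realisation of $A$.\qed
\end{proof}

\begin{remark}
The theorem is also stated in~\cite[Sect.~4]{MP25} for annotated nested sequents.
A sequent is realised through its corresponding formula, which is a theorem of $\Log$ when
the sequent is derivable~\cite{Str13}.
The annotations prescribe which variables realise the negative modalities, and we left that
choice free.
So this form follows too.
The annotation machinery of~\cite{MP25} carries one further side condition, on satisfier
variables, which is no part of Theorem~\ref{thm:main}.
The Appendix shows that it can be added for $\IK$ and $\lo{IS4}$, and that it cannot be added
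for $\lo{IKt}$ or $\lo{IK4}$.
\end{remark}

\begin{remark}
In~\cite{MPS26}, $\can$ is governed by a schematic constant specification, which allots
constants to each axiom scheme.
The proof covers this variant: allot to each tail axiom the constants of the $\jsum$ or
$\juni$ scheme it becomes under truncation.
Lemmas~\ref{lem:basic}(2) and~\ref{lem:trunc}, the only places where $\can$ is inspected, then
hold as before.
\end{remark}

\section{Conclusion and Future Work}

Realisation for $\IK$, $\lo{IKt}$, $\lo{IK4}$ and $\lo{IS4}$ follows from one truth lemma and
one substitution.
The proof also shows that a single proof term and a single satisfier suffice for all the
positive modalities, and that they depend on the theorem only through the number $N$.
With computable enumerations, a suitable $N$ can be found by searching for a
$\JLi$-derivation of $A^*$.
Unlike the procedure of~\cite{MP25}, however, the argument does not read the terms off a
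modal derivation, and we leave open the question of good bounds on $N$.

\appendix
\section{Appendix}

Nothing here is needed for Theorem~\ref{thm:main}.
Call a normal realisation \emph{restricted} if, in each negative subformula
$\just{\alpha}{F}$ with $\alpha$ a satisfier variable, $\alpha$ does not occur in $F$.
This is the satisfier self-referentiality restriction of~\cite[Sect.~2.4]{MP25}, used there
to control substitutions.
We determine for which of the four logics it can be met.

\begin{proposition}
If $\Log\in\{\IK,\lo{IS4}\}$ and $\Log\vdash A$, then $\JL$ proves a restricted realisation
of $A$.
\end{proposition}
\begin{proof}
\emph{The case of $\IK$.}
The \emph{depth} of a position in a formula is the number of prefixes $t{:}$ or $\mu{:}$ in
whose scope it lies.
Given substitutions $\tau_0,\tau_1,\dots$, transform formulas by applying $\tau_d$ to every
prefix at depth $d$.
In each axiom scheme of $\lo{JIK}$, the displayed terms all have depth $0$ and the schematic
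formulas all have one common depth.
So every such transformation sends axioms to axioms.
Applying this to the shifted sequence $\tau_k,\tau_{k+1},\dots$ shows that it preserves
conclusions of $\can$ with $k$ constants.
It also preserves modus ponens, and hence provability.

Now take a provable normal realisation of $A$.
Let $\tau_d$ send the variables realising negative diamonds of depth less than $d$ to a fresh
satisfier variable, and fix all other variables.
The transformed formula is provable, normal and restricted.

\smallskip\noindent\emph{The case of $\lo{IS4}$.}
From $\just{c}{(F\to\just{\nu}{F})}$ and $\jk2$ we get
$\just{\mu}{F}\to\just{(c\star\mu)}{\just{\nu}{F}}$.
So $\lo{JIS4}\vdash\just{\mu}{F}\to\just{\nu}{F}$ for all $\mu,\nu$, by $\jf\DIA$.
After renaming, assume that no negative diamond is realised in $A^*$ by $\alpha_0$.
Repeat the proof of Theorem~\ref{thm:main}, now also excluding from ordinary terms the
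variables that realise negative diamonds.
The only affected step is the inference from $\just{\alpha_k}{C^*}\in\Gamma$ to
$C^*\in\Gamma^\DIA$ in Lemma~\ref{lem:truth}, and it follows from
$\just{\alpha_k}{C^*}\to\just{\alpha_0}{C^*}$.
Each newly excluded variable occurs only once in $A^*\sigma_N$.\qed
\end{proof}

\begin{proposition}
Write $\top$ for $\bot\to\bot$. The formulas
\[
A_{\lo t}=\Box\Box\DIA(p\wedge\Box(\DIA p\to p))\to\DIA\Box p,\qquad
A_{\lo 4}=\Box\DIA(\DIA\top\to p)\to\Box\DIA p
\]
are theorems of $\lo{IKt}$ and $\lo{IK4}$ respectively.
No restricted realisation of $A_{\lo t}$ is provable in $\lo{JIKt}$, and none of $A_{\lo 4}$
is provable in $\lo{JIK4}$.
\end{proposition}
\begin{proof}
The antecedent of $A_{\lo t}$ implies $\Box\Box\DIA p$ and, by $\lo t_\Box$, also
$\DIA\Box(\DIA p\to p)$.
Together these give $\DIA\Box p$ by $\kax1$ and $\kax2$.
By $\lo 4_\Box$, the antecedent of $A_{\lo 4}$ implies $\Box\Box\DIA\top$, which together with
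that antecedent gives $\Box\DIA p$.

Restricted realisations of the two formulas have the forms
\begin{gather*}
\just{x}{\just{x'}{\just{\alpha}{(p\wedge\just{x''}{(\just{\mu}{p}\to p)})}}}
\to\just{\nu}{\just{t}{p}},\\
\just{x}{\just{\alpha}{(\just{\mu}{\top}\to p)}}\to\just{t}{\just{\nu}{p}},
\end{gather*}
where $\alpha$ does not occur in $\mu$.
We refute them on the Kripke frame $(\nat,\le)$, with $p$ true exactly at the points
$i\ge1$.
For each satisfier $\rho$, define $R_\rho(i)\subseteq\nat$ by the table
\[
\begin{array}{l@{\qquad}c@{\qquad}c}
 & \alpha\text{ occurs in }\rho & \text{otherwise}\\[.5ex]
\text{for }\lo{JIKt}: & \nat & \{j\mid j\le i\}\\
\text{for }\lo{JIK4}: & \{j\mid j\le i\} & \{j\mid j<i\}
\end{array}
\]
Let $\just{\rho}{F}$ hold at $i$ when $F$ holds somewhere in $R_\rho(i)$.
For a proof term $s$, let $\just{s}{F}$ hold at $i$ when $F$ holds everywhere.
Truth is persistent because $R_\rho(i)$ grows with $i$.

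Every theorem of the respective logic holds everywhere.
For $\jk2$ and $\juni$, use that $R_\rho(i)\subseteq R_{\rho'}(i)$ when $\rho$ is a subterm of
$\rho'$.
For $\jk4$, suppose that $\just{\rho}{F}\to\just{s}{G}$ holds at $i$.
If $F$ holds at some point, then $\just{\rho}{F}$ holds at all large $i'\ge i$, so $G$ holds
everywhere. In any case, $F\to G$ holds everywhere.
In the first row of the table $i\in R_\rho(i)$, which gives $\jt\DIA$.
In the second row all members of $R_\rho(i)$ are at most $i$, so $\jf\DIA$ follows from
persistence.
The remaining axioms and the rules are immediate.

In the first model $\just{\mu}{p}$ is equivalent to $p$, and in the second $\just{\mu}{\top}$
is equivalent to $p$.
Thus both antecedents hold everywhere.
Both consequents fail, since $p$ fails at $0$ in the first model and $\just{\nu}{p}$ fails at
$0$ in the second.\qed
\end{proof}

\end{document}
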